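\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\mod}{\operatorname{mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\LL}{LL}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\extdeg}{ext.deg}
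\newcommand{\V}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\FV}{\mathfrak{F}(\mathcal{V})}
\newcommand{\llv}{\ell\ell^{t_{\mathcal{V}}}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{\bf A Sharp Upper Bound for the Dimension of Bounded Derived Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt
\maketitle

\begin{abstract}
Let $\V$ be a set of simple modules over an artin algebra $\Lambda$, let $n$ be the associated radical layer length of $\Lambda$, and let $d$ be the smaller of the projective and injective dimensions of $\V$. We prove that the bounded derived category of $\mod\Lambda$ has dimension at most $n+d$. More strongly, $d$ may be replaced by the highest degree in which the modules in $\V$ have extensions with one another, which can be finite when $d$ is not. The bound is attained for all values of the parameters. We also prove that passing from $\Lambda$ to the algebra $e\Lambda e$ obtained by removing $\V$ lowers the dimension of the bounded derived category by at most $d+1$.
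\end{abstract}

\section{Introduction}

The dimension $\dim\mathcal{T}$ of a triangulated category $\mathcal{T}$ was defined by Rouquier \cite{Rou}, following work of Bondal and Van den Bergh \cite{BvdB}. It is the least number of cones needed to reach all objects of $\mathcal{T}$ from a single one, when sums, summands and shifts are free. We study it for the bounded derived category $D^b(\mod\Lambda)$ and the singularity category $D^b_{sg}(\mod\Lambda)$, where $\mod\Lambda$ is the category of finitely generated right modules over an artin algebra $\Lambda$.

The classical estimates involve the Loewy length $\LL(\Lambda)$ and the global dimension $\gldim\Lambda$. Zheng and Huang \cite{ZH1} interpolated between them by choosing a set $\V$ of simple modules and using the radical layer length $\llv(\Lambda)$ of Huard, Lanzilotta and Mendoza Hern\'andez \cite{HLM}. Their estimate has since been improved several times. Write $\pd\V$ and $\id\V$ for the suprema of the projective and of the injective dimensions of the modules in $\V$; both are $-1$ when $\V=\varnothing$.

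\begin{theorem}\label{known}
Put $n=\llv(\Lambda)$ and $d=\min\{\pd\V,\id\V\}$.
\begin{enumerate}
\item[(1)] {\rm(\cite[Proposition 7.37]{Rou})} $\dim D^b(\mod\Lambda)\leqslant\LL(\Lambda)-1$.
\item[(2)] {\rm(\cite[Proposition 7.4]{Rou}, \cite[Proposition 2.6]{KrK})} $\dim D^b(\mod\Lambda)\leqslant\gldim\Lambda$.
\item[(3)] {\rm(\cite[Theorem 3.12]{ZH1})} $\dim D^b(\mod\Lambda)\leqslant(d+2)(n+1)-2$.
\item[(4)] {\rm(\cite{ZH2})} $\dim D^b(\mod\Lambda)\leqslant 2(n+d)+1$.
\item[(5)] {\rm(\cite{Z1,Z2})} $\dim D^b(\mod\Lambda)\leqslant\max\{2n+d-1,\,d+3\}$.
\item[(6)] {\rm(\cite[Theorem 3.14]{ZH1})} If $\pd\V<\infty$, then $\dim D^b_{sg}(\mod\Lambda)\leqslant\max\{0,n-2\}$.
\end{enumerate}
\end{theorem}

Part (5) is stated in \cite{Z2} with $\pd\V$, and the version with $\id\V$ follows by duality. To our knowledge it is the best bound in $n$ and $d$ available for all artin algebras when $n\geqslant2$ and $d\geqslant 0$. The closest predecessor of the present work is Zheng's preprint \cite{Z3}, which gives the bound $n+\pd\V$ under the additional hypothesis that $\Lambda/\rad\Lambda$ has finite syzygy type.

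We remove that hypothesis and then go further in two directions. First, we replace $d$ by the {\bf extension degree}
$$\extdeg\V:=\sup\{i\geqslant0\mid\Ext^i_\Lambda(S,T)\neq0\text{ for some }S,T\in\V\},$$
with $\extdeg\varnothing=-1$. Clearly $\extdeg\V\leqslant d$, and $\extdeg\V$ may be finite although every module in $\V$ has infinite projective and injective dimension. Second, let $e\in\Lambda$ be an idempotent which annihilates exactly the simple modules in $\V$. Then $n=\LL(e\Lambda e)$, and we replace $n$ by the number $\dim D^b(\mod e\Lambda e)+1$, which is at most $n$.

\begin{theorem}\label{main}{\rm(Theorems \ref{thmA}, \ref{thmB} and \ref{thmC})}
Let $\V$ be any set of simple modules over an artin algebra $\Lambda$, let $n$, $d$ and $e$ be as above, and put $s=\extdeg\V$. Then
\begin{enumerate}
\item[(1)] $\dim D^b(\mod\Lambda)\leqslant n+s\leqslant n+d$;
\item[(2)] $\dim D^b(\mod e\Lambda e)\leqslant\dim D^b(\mod\Lambda)\leqslant\dim D^b(\mod e\Lambda e)+d+1$;
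\item[(3)] if $\pd\V<\infty$, then $\dim D^b_{sg}(\mod\Lambda)\leqslant\dim D^b_{sg}(\mod e\Lambda e)$.
\end{enumerate}
\end{theorem}

For finite $d$, the number $n+d$ is always strictly smaller than the bound in Theorem \ref{known}(5). Inequalities of the shape (2) are known for recollements of triangulated categories \cite[Section 7]{Psa}. They do not apply here, because the derived adjoints of the functor $X\mapsto Xe$ need not preserve bounded complexes; this is the main difficulty in the proof. Part (3) is a short complement, close to results of \cite{Chen,PSS}.

Section 2 collects the tools, and Theorem \ref{main} is proved in Section 3. In Section 4 we show that the upper bounds in (1) and (2) are attained for all values of the parameters. We also determine the exact dimension for a family of algebras on which the bounds of Theorem \ref{known} are arbitrarily far from the truth.

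\section{Preliminaries}

\subsection{Dimensions of triangulated categories}

For a class $\mathcal{I}$ of objects in a triangulated category $\mathcal{T}$, let $\gen{\mathcal{I}}_1$ be its closure under shifts, finite direct sums and direct summands. Let $\mathcal{I}*\mathcal{I}'$ be the class of objects $X$ admitting a triangle $I\to X\to I'\to I[1]$ with $I\in\mathcal{I}$ and $I'\in\mathcal{I}'$. Put
$$\gen{\mathcal{I}}_0=0\quad\text{and}\quad\gen{\mathcal{I}}_{m+1}=\gen{\gen{\mathcal{I}}_m*\gen{\mathcal{I}}_1}_1 .$$

\begin{definition}(\cite[Definition 3.2]{Rou})
The {\bf dimension} of $\mathcal{T}$ is
$$\dim\mathcal{T}=\inf\{m\geqslant-1\mid\mathcal{T}=\gen{G}_{m+1}\text{ for some }G\in\mathcal{T}\}.$$
\end{definition}

Thus the zero category has dimension $-1$. We allow the zero algebra, whose Loewy length is $0$. The following standard facts (see \cite[Section 3]{Rou}) are used without further reference.

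\begin{lemma}
\begin{enumerate}
\item[(1)] $\gen{\mathcal{I}}_a*\gen{\mathcal{I}'}_b\subseteq\gen{\mathcal{I}\cup\mathcal{I}'}_{a+b}$ for all $a,b\geqslant0$.
\item[(2)] A triangle functor $F:\mathcal{T}\to\mathcal{T}'$ maps $\gen{\mathcal{I}}_a$ into $\gen{F\mathcal{I}}_a$. If $F$ is dense, then $\dim\mathcal{T}'\leqslant\dim\mathcal{T}$.
\end{enumerate}
\end{lemma}

\subsection{Radical layer lengths and idempotents}

From now on $\Lambda$ is an artin algebra and $\V$ is a set of isomorphism classes of simple modules in $\mod\Lambda$. Let $\FV$ be the class of modules in $\mod\Lambda$ all of whose composition factors lie in $\V$. It is the torsion-free class of a torsion pair. The torsion radical $t_\V$ sends a module $L$ to its smallest submodule $L'$ with $L/L'\in\FV$.

\begin{definition}(\cite[Definition 3.1]{HLM})
Put $F_{t_\V}=\rad\circ\, t_\V$. The {\bf $t_\V$-radical layer length} of $L\in\mod\Lambda$ is
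$$\llv(L)=\inf\{i\geqslant0\mid t_\V F^i_{t_\V}(L)=0\}.$$
\end{definition}

Fix an idempotent $e\in\Lambda$ such that a simple module $S$ satisfies $Se=0$ if and only if $S\in\V$, and put $\Gamma=e\Lambda e$. The functor $(-)e\cong\Hom_\Lambda(e\Lambda,-):\mod\Lambda\to\mod\Gamma$ is exact, so
$$\FV=\{L\in\mod\Lambda\mid Le=0\}.$$
It has the left adjoint $-\otimes_\Gamma e\Lambda$ and the right adjoint $\Hom_\Gamma(\Lambda e,-)$. For $L\in\mod\Gamma$ the adjunction maps give natural isomorphisms
\begin{equation}\label{unit}
(L\otimes_\Gamma e\Lambda)e\cong L\cong\Hom_\Gamma(\Lambda e,L)e,
\end{equation}
so both adjoints are fully faithful.

\begin{lemma}\label{loewy}
$\llv(\Lambda)=\LL(\Gamma)$.
\end{lemma}

\begin{proof}
Let $J=\rad\Lambda$, so that $\rad\Gamma=eJe$. The description of $\FV$ gives $t_\V(L)=Le\Lambda$, and hence $F_{t_\V}(L)=LeJ$. Therefore
$$t_\V F^i_{t_\V}(\Lambda)=\Lambda(eJ)^ie\Lambda=\Lambda(\rad^i\Gamma)\Lambda,$$
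which vanishes if and only if $\rad^i\Gamma=0$.
\end{proof}

\subsection{Syzygies of complexes}

Write $D^+=D^+(\mod\Lambda)$, and regard $D^b=D^b(\mod\Lambda)$ as the thick subcategory of complexes with bounded cohomology. Let $\cP$ be the class of objects of $D^+$ all of whose cohomology modules are projective. Objects of $\cP$ may be unbounded above. We write $H(X)$ for the graded module $(H^i(X))_i$, viewed also as a complex with zero differential.

\begin{lemma}\label{proj}
If $P\in\cP$, then $P\cong H(P)$, and for every $X\in D^+$ the natural map
$$\Hom_{D^+}(P,X)\longrightarrow\prod_i\Hom_\Lambda(H^i(P),H^i(X))$$
is bijective. In particular, $\cP\cap D^b=\gen{\Lambda}_1$.
\end{lemma}

\begin{proof}
Suppose first that $P$ has zero differential. Then the product on the right is the group of homotopy classes of chain maps $P\to X$. It vanishes for acyclic $X$, so it also computes $\Hom_{D^+}(P,X)$. For general $P\in\cP$, this case provides a morphism $H(P)\to P$ inducing the identity on cohomology, and such a morphism is invertible.
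\end{proof}

The next notion is one step of an Adams resolution; compare \cite{Chr,KrK,AiT}.

\begin{definition}
A {\bf syzygy} of $X\in D^+$ is an object $X'$ occurring in a triangle
$$X'\longrightarrow P\stackrel{p}{\longrightarrow}X\longrightarrow X'[1]$$
with $P\in\cP$ and $H(p)$ surjective. It is {\bf minimal} if every $H^i(p)$ is a projective cover. Iterating $j$ times gives a (minimal) {\bf $j$-th syzygy}; the $0$-th syzygy is $X$.
\end{definition}

Minimal syzygies exist by Lemma \ref{proj}. For a module $L$, we denote by $\Omega^jL$ the $j$-th syzygy module in its minimal projective resolution.

\begin{lemma}\label{syz}
Let $X\in D^+$, and let $X_j$ be a $j$-th syzygy of $X$.
\begin{enumerate}
\item[(1)] $H^i(X_j)$ is the direct sum of $\Omega^jH^i(X)$ and a projective module. The latter is zero if $X_j$ is minimal.
\item[(2)] There is a triangle $Q\to X\to X_j[j]\to Q[1]$ with $Q\in\gen{\cP}_j$. If $X\in D^b$ and $X_j$ is minimal, then $Q\in\gen{\Lambda}_j$.
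\item[(3)] If $X'$ and $X''$ are syzygies of $X$, then $X'\oplus P''\cong X''\oplus P'$ for some $P',P''\in\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
The defining triangle yields exact sequences $0\to H^i(X')\to H^i(P)\to H^i(X)\to0$, which give (1). For (2), apply the octahedral axiom to the composite $X\to X_1[1]\to\cdots\to X_j[j]$.

For (3), let $p':P'\to X$ and $p'':P''\to X$ define $X'$ and $X''$. By Lemma \ref{proj}, $p''$ factors through $p'$. So $(p',p''):P'\oplus P''\to X$ differs from $(p',0)$ by an automorphism of $P'\oplus P''$, and its cone is $(X'\oplus P'')[1]$. By symmetry the cone is also $(X''\oplus P')[1]$.
\end{proof}

\section{Main results}

We keep the notation $\Lambda$, $\V$, $e$ and $\Gamma$, and put
$$n=\llv(\Lambda)=\LL(\Gamma),\qquad s=\extdeg\V,\qquad d=\min\{\pd\V,\id\V\}.$$
Additive functors between module categories are applied to complexes term by term.

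\subsection{A sharp upper bound for $\dim D^b(\mod\Lambda)$}

The proof of Theorem \ref{known}(3) filters a complex by $n$ semisimple layers and $n+1$ layers over $\FV$, and pays for each of the latter separately. We use instead one decomposition in the homotopy category, whose two parts need $n$ and $s+1$ steps.

The first part is controlled by a construction of Auslander. Let $\mathfrak r=\rad\Gamma$ and
$$M_0=\bigoplus_{i=1}^n\Gamma/\mathfrak r^i .$$
Then $M_0$ is a generator of $\mod\Gamma$, and $\End_\Gamma(M_0)$ has finite global dimension by \cite{Aus}; see also \cite{DR}. The filtration in the next proof reflects the quasi-hereditary structure on this algebra found in \cite{DR}.

\begin{lemma}\label{adr}
$\dim D^b(\mod\End_\Gamma(M_0))\leqslant n-1$.
\end{lemma}

\begin{proof}
Put $E=\End_\Gamma(M_0)$. For $1\leqslant j\leqslant n$, let $f_j\in E$ be the projection onto $\bigoplus_{i\geqslant j}\Gamma/\mathfrak r^i$, and define an additive functor
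$$\Delta_j:\mod\Gamma\longrightarrow\mod E,\qquad\Delta_j(L)=\Hom_\Gamma(M_0,L)f_jE .$$
For $L\in\mod\Gamma$ put $\soc^jL=\{x\in L\mid x\mathfrak r^j=0\}$. The module $L_j=\soc^jL/\soc^{j-1}L$ is semisimple, and we have an exact sequence, natural in $L$,
$$0\longrightarrow\Hom_\Gamma(M_0,\soc^{j-1}L)\longrightarrow\Hom_\Gamma(M_0,\soc^jL)\stackrel{\pi}{\longrightarrow}\Hom_\Gamma(M_0,L_j).$$
The component of $\pi$ belonging to $\Gamma/\mathfrak r^i$ is the canonical map $\soc^{\min\{i,j\}}L\to L_j$. It is zero for $i<j$ and surjective for $i\geqslant j$. Hence the image of $\pi$ is $\Hom_\Gamma(M_0,L_j)f_j$. As this image is an $E$-submodule, it equals $\Delta_j(L_j)$.

Since $\gldim E<\infty$, every object of $D^b(\mod E)$ is isomorphic to $\Hom_\Gamma(M_0,Z)$ for a bounded complex $Z$ over $\add M_0$. The subcomplexes $\Hom_\Gamma(M_0,\soc^jZ)$ filter it, with the $n$ quotients $\Delta_j(Z_j)$. Each $Z_j$ is a bounded complex of semisimple modules, so it is homotopy equivalent to $H(Z_j)$. Additive functors preserve homotopy equivalences, and thus $\Delta_j(Z_j)\in\gen{\Delta_j(\Gamma/\mathfrak r)}_1$. It follows that
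$D^b(\mod E)=\gen{\bigoplus_{j=1}^n\Delta_j(\Gamma/\mathfrak r)}_n$.
\end{proof}

Now let $M$ be any generator of $\mod\Gamma$ such that $E=\End_\Gamma(M)$ has finite global dimension, and put $N=M\otimes_\Gamma e\Lambda$. Then $e\Lambda\in\add N$ and $\End_\Lambda(N)\cong E$. The functor $\Hom_\Lambda(N,-)$ induces triangle equivalences
\begin{equation}\label{equiv}
K^b(\add N)\simeq K^b(\proj E)\simeq D^b(\mod E).
\end{equation}
Let $\mathcal{K}=K^b(\mod\Lambda)$ be the bounded homotopy category, and let $\mathcal{Y}$ be its triangulated subcategory of complexes $Y$ such that $\Hom_\Lambda(N,Y)$ is acyclic. Because $e\Lambda\in\add N$, the complex $Ye$ is acyclic for $Y\in\mathcal{Y}$. Hence
\begin{equation}\label{cohY}
H^i(Y)\in\FV\quad\text{for all }Y\in\mathcal{Y}\text{ and all }i.
\end{equation}

\begin{lemma}\label{theta}
The inclusion $\mathcal{Y}\to\mathcal{K}$ has a left adjoint $\Theta$, which is a triangle functor. For each $X\in\mathcal{K}$ the unit $\eta_X$ fits into a triangle
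$$W\longrightarrow X\stackrel{\eta_X}{\longrightarrow}\Theta X\longrightarrow W[1]$$
in $\mathcal{K}$ with $W\in K^b(\add N)$.
\end{lemma}

\begin{proof}
Since $\gldim E<\infty$, there is a quasi-isomorphism $\Hom_\Lambda(N,W)\to\Hom_\Lambda(N,X)$ of complexes of $E$-modules, where $W$ is a bounded complex over $\add N$. For $N'\in\add N$ and $L\in\mod\Lambda$ the natural map
$$\Hom_\Lambda(N',L)\longrightarrow\Hom_E(\Hom_\Lambda(N,N'),\Hom_\Lambda(N,L))$$
is bijective. So the quasi-isomorphism is induced by a chain map $W\to X$, whose cone $\Theta X$ lies in $\mathcal{Y}$.

For $Y\in\mathcal{Y}$ we have $\Hom_{\mathcal{K}}(N[i],Y)=0$ for all $i$. Induction on the length of $W$ gives $\Hom_{\mathcal{K}}(W[i],Y)=0$ for all $i$. Thus $\eta_X$ induces a bijection $\Hom_{\mathcal{K}}(\Theta X,Y)\to\Hom_{\mathcal{K}}(X,Y)$, which defines the left adjoint. An adjoint of a triangle functor is a triangle functor \cite[Lemma 5.3.6]{Nee}.
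\end{proof}

The following lemma is the key step. Note that $\Theta\Lambda$ is a bounded complex.

\begin{lemma}\label{key}
If $s<\infty$, then every $Y\in\mathcal{Y}$ belongs to $\gen{\Theta\Lambda}_{s+1}$ in $D^b$.
\end{lemma}

\begin{proof}
By Lemma \ref{syz} there is a triangle
\begin{equation}\label{keytri}
Q\stackrel{q}{\longrightarrow}Y\longrightarrow C\longrightarrow Q[1]
\end{equation}
in $D^b$ such that $Q\in\gen{\Lambda}_{s+1}$ and the cohomology modules of $C$ are the modules $\Omega^{s+1}H^i(Y)$. We claim that
\begin{equation}\label{orth}
\Hom_{D^b}(C[i],Y')=0\quad\text{for all }Y'\in\mathcal{Y}\text{ and all }i.
\end{equation}
Let $L\in\FV$ have minimal projective resolution $P_\bullet$, and let $S\in\V$. For $j>s$ we have $\Ext^j_\Lambda(L,S)=0$ by induction on the length of $L$, and so $\Hom_\Lambda(P_j,S)=0$ by minimality. Hence $\Ext^j_\Lambda(\Omega^{s+1}L,S)=0$ for all $j\geqslant0$. By \eqref{cohY}, the complex $C$ is an iterated extension of finitely many shifts of such modules $\Omega^{s+1}L$, and $Y'$ is an iterated extension of finitely many shifts of modules in $\V$. This proves \eqref{orth}.

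The functor $K^b(\proj\Lambda)\to D^b$ is fully faithful with thick essential image. So we may take $Q$ to be a bounded complex of projective modules that lies in $\gen{\Lambda}_{s+1}$ already in $\mathcal{K}$, and $q$ to be a chain map. Then $\Theta Q\in\gen{\Theta\Lambda}_{s+1}$ in $\mathcal{K}$, and therefore in $D^b$. Since $Y\in\mathcal{Y}$, adjunction gives $g:\Theta Q\to Y$ with $q=g\eta_Q$.

We now work in $D^b$. By \eqref{orth} we have $\Hom_{D^b}(C[-1],\Theta Q)=0$, so \eqref{keytri} yields $h:Y\to\Theta Q$ with $\eta_Q=hq$. Then $(1_Y-gh)q=0$, and thus $1_Y-gh$ factors through $C$. But $\Hom_{D^b}(C,Y)=0$ by \eqref{orth}. Hence $gh=1_Y$, and $Y$ is a direct summand of $\Theta Q$.
\end{proof}

\begin{theorem}\label{thmA}
For every generator $M$ of $\mod\Gamma$ with $\gldim\End_\Gamma(M)<\infty$, we have
$$\dim D^b(\mod\Lambda)\leqslant\dim D^b(\mod\End_\Gamma(M))+s+1.$$
In particular,
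$$\dim D^b(\mod\Lambda)\leqslant n+s\leqslant n+d.$$
\end{theorem}

\begin{proof}
We may assume $s<\infty$. Let $m=\dim D^b(\mod E)$. By \eqref{equiv} we have $K^b(\add N)=\gen{G}_{m+1}$ for some $G$. For a bounded complex $X$, the triangle of Lemma \ref{theta} remains a triangle in $D^b$. So Lemma \ref{key} gives
$$X\in\gen{G}_{m+1}*\gen{\Theta\Lambda}_{s+1}\subseteq\gen{G\oplus\Theta\Lambda}_{m+s+2}.$$
This proves the first inequality. For the second, take $M=M_0$ and use Lemma \ref{adr}.
\end{proof}

The same decomposition improves a relative version of Theorem \ref{known}(4). Let $\X=\add A$, with $A\in\mod\Lambda$, be {\bf resolving}; that is, $\X$ contains $\Lambda$ and is closed under extensions and kernels of epimorphisms. Suppose that every module in $\V$ has a resolution of length at most $c$ by modules in $\X$. In this situation \cite[Theorems 3.3 and 3.12]{ZH2} give the bound $2(n+c)+1$.

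\begin{proposition}\label{rel}
Under these assumptions, $\dim D^b(\mod\Lambda)\leqslant n+\max\{1,c\}$.
\end{proposition}

\begin{proof}
We may assume $c\geqslant1$. Take $M=M_0$. As in the proof of Theorem \ref{thmA}, it suffices to show that each $Y\in\mathcal{Y}$ lies in $\gen{A}_{c+1}$ in $D^b$. Let $Y'$ be a minimal $(c-1)$-th syzygy of $Y$. By Lemma \ref{syz}(2) we only need $Y'\in\gen{A}_2$.

The class $\X_j=\{L\mid\Omega^jL\in\X\}$ contains $\X$, and it is closed under extensions by the horseshoe lemma. A module with an $\X$-resolution of length at most $c$ lies in $\X_c$ \cite[Lemma 3.12]{AB}. Hence $\FV\subseteq\X_c$, and so $H^i(Y')\in\X_1$ for all $i$.

Represent $Y'$ by a bounded above complex $Q$ over $\proj\Lambda$, with boundaries and cycles $B^i\subseteq Z^i\subseteq Q^i$. There are exact sequences
$$0\longrightarrow H^i(Y')\longrightarrow Q^i/B^i\longrightarrow B^{i+1}\longrightarrow0.$$
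If $B^{i+1}\in\X$, then $Q^i/B^i\in\X_1$, and so $B^i\in\X$. By descending induction all $B^i$ lie in $\X$, and then so do all $Z^i=\Ker(Q^i\to B^{i+1})$. For $a\ll0$, the object $Y'$ is isomorphic to the bounded complex $0\to B^a\to Q^a\to Q^{a+1}\to\cdots$. Its subcomplex of cycles and the corresponding quotient both have zero differential and terms in $\X$. Thus $Y'\in\gen{A}_2$.
\end{proof}

\subsection{A comparison with $\dim D^b(\mod e\Lambda e)$}

The derived right adjoint of $(-)e$ sends a generator of $D^b(\mod\Gamma)$ to a complex which is usually unbounded. If $\pd\V=d$, then the unbounded part splits off after taking a $d$-th syzygy. Syzygies were used to discard layers in $\FV$ already in \cite{ZH1,Z2,Z3}. Here we need a horseshoe lemma for all triangles, including those which do not give short exact sequences in cohomology.

\begin{lemma}\label{horse}
For every triangle $A\stackrel{u}{\to}B\to C\to A[1]$ in $D^+$ there is a triangle $A'\to B'\to C'\to A'[1]$ in which $A'$, $B'$ and $C'$ are syzygies of $A$, $B$ and $C$ respectively.
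\end{lemma}

\begin{proof}
By Lemma \ref{proj} there are morphisms $p_1:P_1\to A$, $p_2:P_2\to B$ and $p_3:P_3\to A$, with $P_i\in\cP$, whose images in cohomology are $H(A)$, $H(B)$ and $\Ker H(u)$ respectively. The same lemma gives $up_3=0$. So the square
$$\xymatrix@C=4pc{
P_1\oplus P_3\ar[r]^{w}\ar[d]_{(p_1,\,p_3)}&P_1\oplus P_2\ar[d]^{(up_1,\,p_2)}\\
A\ar[r]^{u}&B}$$
commutes, where $w$ is the identity on $P_1$ and zero on $P_3$. Both vertical maps are surjective on cohomology, and the cone of $w$ is $P=P_2\oplus P_3[1]\in\cP$.

By the $3\times3$ lemma \cite[Proposition 1.1.11]{BBD}, the square extends to a morphism of triangles, with third component $p:P\to C$, such that the cones of the three vertical maps form a triangle. It remains to check that $H(p)$ is surjective. The long exact cohomology sequences give a commutative diagram with exact rows
$$\xymatrix{
0\ar[r]&H^i(P_2)\ar[r]\ar[d]&H^i(P)\ar[r]\ar[d]^{H^i(p)}&H^{i+1}(P_3)\ar[r]\ar[d]&0\\
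0\ar[r]&\Coker H^i(u)\ar[r]&H^i(C)\ar[r]&\Ker H^{i+1}(u)\ar[r]&0.}$$
The outer vertical maps are induced by $p_2$ and $p_3$, so they are surjective. Hence $H^i(p)$ is surjective.
\end{proof}

For $U\in D^+$ and $m\geqslant1$, write $\gen{U,\cP}_m$ for $\gen{\{U\}\cup\cP}_m$.

\begin{lemma}\label{level}
Let $X_j$ and $U_j$ be $j$-th syzygies of $X$ and $U$ respectively. If $X\in\gen{U,\cP}_m$ with $m\geqslant1$, then $X_j\in\gen{U_j,\cP}_m$.
\end{lemma}

\begin{proof}
It suffices to treat $j=1$. Let $\mathcal{C}_m$ be the class of objects that have a syzygy in $\gen{U_1,\cP}_m$. By Lemma \ref{syz}(3), every syzygy of an object of $\mathcal{C}_m$ lies in $\gen{U_1,\cP}_m$. A direct sum of syzygies is a syzygy of the direct sum, and similarly for shifts. Thus $\mathcal{C}_m$ is closed under shifts, finite direct sums and direct summands. The class $\mathcal{C}_1$ contains $U$ and $\cP$, and Lemma \ref{horse} gives $\mathcal{C}_m*\mathcal{C}_1\subseteq\mathcal{C}_{m+1}$. By induction, $\gen{U,\cP}_m\subseteq\mathcal{C}_m$.
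\end{proof}

To return to bounded complexes, we adapt the factorization argument used for compact objects in \cite[Section 2.2]{BvdB} and \cite[Section 3]{Rou}.

\begin{lemma}\label{descent}
If $U\in D^b$ and $m\geqslant1$, then $D^b\cap\gen{U,\cP}_m\subseteq\gen{U\oplus\Lambda}_m$.
\end{lemma}

\begin{proof}
Let $\mathcal{W}_m$ be the class of $W\in D^+$ such that every morphism $X\to W$ with $X\in D^b$ factors through an object of $\gen{U\oplus\Lambda}_m$. It is closed under shifts, finite direct sums and direct summands. We show that $\gen{U,\cP}_m\subseteq\mathcal{W}_m$. The lemma then follows by factoring identity morphisms.

Clearly $U\in\mathcal{W}_1$. Let $P\in\cP$ and $X\in D^b$, and choose $b$ with $H^i(X)=0$ for $i>b$. By Lemma \ref{proj}, $P\cong P'\oplus P''$, where $P'\in\gen{\Lambda}_1$ and $P''$ is concentrated in degrees greater than $b$. Since $\Hom_{D^+}(X,P'')=0$, every morphism $X\to P$ factors through $P'$. Thus $\cP\subseteq\mathcal{W}_1$.

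It remains to prove $\mathcal{W}_m*\mathcal{W}_1\subseteq\mathcal{W}_{m+1}$. Take a triangle $W_1\stackrel{c}{\to}W\to W_2\to W_1[1]$ with $W_1\in\mathcal{W}_m$ and $W_2\in\mathcal{W}_1$, and a morphism $f:X\to W$ with $X\in D^b$. The composite $X\to W_2$ factors through some $V_2\in\gen{U\oplus\Lambda}_1$. This gives a morphism of triangles
$$\xymatrix{
X'\ar[r]^{a}\ar[d]_{f'}&X\ar[r]\ar[d]^{f}&V_2\ar[r]\ar[d]&X'[1]\ar[d]\\
W_1\ar[r]^{c}&W\ar[r]&W_2\ar[r]&W_1[1]}$$
with $X'\in D^b$. Write $f'=vu$, where $u:X'\to V_1$ and $V_1\in\gen{U\oplus\Lambda}_m$. Let $V$ be the cone of $\binom{a}{-u}:X'\to X\oplus V_1$. Since $fa=cvu$, the morphism $(f,cv):X\oplus V_1\to W$ factors through $V$, and hence so does $f$. The octahedral axiom for $X'\to X\oplus V_1\to X$ gives a triangle $V_1\to V\to V_2\to V_1[1]$. So $V\in\gen{U\oplus\Lambda}_{m+1}$.
\end{proof}

\begin{theorem}\label{thmB}
We have
$$\dim D^b(\mod\Gamma)\leqslant\dim D^b(\mod\Lambda)\leqslant\dim D^b(\mod\Gamma)+d+1.$$
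\end{theorem}

\begin{proof}
The triangle functor $(-)e:D^b\to D^b(\mod\Gamma)$ is dense by \eqref{unit}. This gives the first inequality, which is well known.

For the second we may assume $d<\infty$. If $\V=\varnothing$, then $\Gamma$ is Morita equivalent to $\Lambda$. If $\Gamma=0$, then $d=\gldim\Lambda$ and Theorem \ref{known}(2) applies. So assume $d\geqslant0$ and $\Gamma\neq0$. The standard duality between $\mod\Lambda$ and $\mod\Lambda^{op}$ interchanges projective and injective dimensions and preserves the property of being annihilated by $e$. Moreover, the bounded derived categories of an artin algebra and of its opposite have the same dimension. We may therefore assume $d=\pd\V$, so that all modules in $\FV$ have projective dimension at most $d$.

Write $D^b(\mod\Gamma)=\gen{G}_{m+1}$ with $m=\dim D^b(\mod\Gamma)\geqslant0$. Let
$$R:D^+(\mod\Gamma)\longrightarrow D^+$$
be the right derived functor of $\Hom_\Gamma(\Lambda e,-)$. Put $T=R(G)$, and let $T_d$ be a $d$-th syzygy of $T$. By \eqref{unit} we have $Te\cong G$, so there is an integer $b$ with $H^i(T)\in\FV$ for $i>b$. By Lemma \ref{syz}(1), $H^i(T_d)$ is projective for $i>b$.

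Let $U=\tau_{\leqslant b}T_d\in D^b$ be the canonical truncation, and let $P\in\cP$ be the part of $H(T_d)$ in degrees greater than $b$. Lemma \ref{proj} gives a morphism $P\to T_d$ inducing the identity on cohomology in these degrees. Together with the canonical morphism $U\to T_d$, it yields an isomorphism
\begin{equation}\label{split}
U\oplus P\cong T_d .
\end{equation}

Now let $X$ be any bounded complex over $\mod\Lambda$, and let $\iota:Xe\to I$ be an injective resolution. The adjoint chain map $X\to\Hom_\Gamma(\Lambda e,I)$ becomes $\iota$ after applying $(-)e$. So there is a triangle
$$Y\longrightarrow X\longrightarrow W\longrightarrow Y[1]$$
in $D^+$ such that $W=R(Xe)\in\gen{T}_{m+1}$ and $Ye$ is acyclic. Applying Lemma \ref{horse} $d$ times, we obtain a triangle of $d$-th syzygies
$$Y_d\longrightarrow X_d\longrightarrow W_d\longrightarrow Y_d[1].$$
All $H^i(Y)$ lie in $\FV$, so $Y_d\in\cP$ by Lemma \ref{syz}(1). By Lemma \ref{level} and \eqref{split},
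$$W_d\in\gen{T_d,\cP}_{m+1}=\gen{U,\cP}_{m+1}.$$
Thus $X_d\in\gen{U,\cP}_{m+2}$, and $X\in\gen{U,\cP}_{m+d+2}$ by Lemma \ref{syz}(2). Finally, Lemma \ref{descent} gives $X\in\gen{U\oplus\Lambda}_{m+d+2}$. Since $U$ does not depend on $X$, we conclude that $\dim D^b(\mod\Lambda)\leqslant m+d+1$.
\end{proof}

Combined with Theorem \ref{known}(1) for $\Gamma$, this gives a second proof of the bound $n+d$. It also gives bounds in which $n$ does not occur, and it can be iterated, using projective dimensions at some steps and injective dimensions at others.

\begin{corollary}
\begin{enumerate}
\item[(1)] If $\Gamma$ is representation-finite, then $\dim D^b(\mod\Lambda)\leqslant d+2$.
\item[(2)] Let $\Lambda_0=\Lambda$ and $\Lambda_i=e_i\Lambda_{i-1}e_i$ for idempotents $e_i\in\Lambda_{i-1}$, where $1\leqslant i\leqslant t$. Let $\V_i$ be the set of simple $\Lambda_{i-1}$-modules annihilated by $e_i$, and let $d_i=\min\{\pd\V_i,\id\V_i\}$, computed over $\Lambda_{i-1}$. Then
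$$\dim D^b(\mod\Lambda)\leqslant\dim D^b(\mod\Lambda_t)+\sum_{i=1}^t(d_i+1).$$
\end{enumerate}
\end{corollary}

\begin{proof}
The bounded derived category of a representation-finite artin algebra has dimension at most one \cite{Han}, so (1) follows from Theorem \ref{thmB}. Part (2) follows from the same theorem by induction on $t$.
\end{proof}

\subsection{An upper bound for $\dim D^b_{sg}(\mod\Lambda)$}

The {\bf singularity category} is the Verdier quotient $D^b_{sg}(\mod\Lambda)=D^b/K^b(\proj\Lambda)$. If both $\pd\V$ and the projective dimension of the right $\Gamma$-module $\Lambda e$ are finite, then $\Lambda$ and $\Gamma$ have equivalent singularity categories \cite{Chen,PSS}. For an inequality of dimensions the first condition is enough.

\begin{theorem}\label{thmC}
If $\pd\V<\infty$, then $\dim D^b_{sg}(\mod\Lambda)\leqslant\dim D^b_{sg}(\mod\Gamma)$.
\end{theorem}

\begin{proof}
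If $Y\in D^b$ and $Ye$ is acyclic, then the cohomology modules of $Y$ have finite projective dimension, so $Y$ vanishes in $D^b_{sg}(\mod\Lambda)$. By \eqref{unit}, the triangle functor
$$-\otimes_\Gamma e\Lambda:K^b(\mod\Gamma)\longrightarrow D^b_{sg}(\mod\Lambda)$$
therefore annihilates acyclic complexes. It also annihilates $K^b(\proj\Gamma)$. Hence it induces a triangle functor $D^b_{sg}(\mod\Gamma)\to D^b_{sg}(\mod\Lambda)$. For a bounded complex $X$, the cone $Y$ of the multiplication map $Xe\otimes_\Gamma e\Lambda\to X$ has $Ye$ acyclic. So the induced functor is dense.
\end{proof}

\begin{remark}
(1) For $\V=\varnothing$ we have $s=-1$ and $n=\LL(\Lambda)$. If $\V$ consists of all simple modules, then $s=\gldim\Lambda$ and $n=0$. In these two cases Theorem \ref{thmA} becomes Theorem \ref{known}(1) and (2).

(2) For finite $d$, the bounds in Theorem \ref{known}(3), (4) and (5) exceed $n+d$ by
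$$n(d+1),\qquad n+d+1\qquad\text{and}\qquad\max\{n-1,\,3-n\}$$
respectively.

(3) By \cite[Lemma 4.5]{BOJ} we have $\dim D^b_{sg}(\mod\Gamma)\leqslant\max\{0,\LL(\Gamma)-2\}$. So Theorem \ref{thmC} and Lemma \ref{loewy} imply Theorem \ref{known}(6).

(4) We do not know whether $d$ can always be replaced by $s$ in Theorem \ref{thmB}. It can when $\gldim\Gamma<\infty$, by Theorem \ref{thmA} with $M=\Gamma$.
\end{remark}

\section{Examples}

Let $k$ be an algebraically closed field. For a vertex $i$ of a bound quiver, $P(i)$ denotes the projective module spanned by the paths starting at $i$, and $S(i)$ its top. The first example shows that no smaller function of $n$ and $d$, or of $n$ and $s$, can serve as a bound.

\begin{example}\label{beil}
Fix $n\geqslant0$ and $d\geqslant-1$ with $r:=n+d\geqslant0$. Let $\Lambda=B_r$ be the Beilinson algebra, given by the quiver
$$\xymatrix@C=3.5pc{
r\ar@/^1pc/[r]^{x_0}_{\vdots}\ar@/_1pc/[r]_{x_r}&
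r-1\ar@/^1pc/[r]^{x_0}_{\vdots}\ar@/_1pc/[r]_{x_r}&
\cdots\ar@/^1pc/[r]^{x_0}_{\vdots}\ar@/_1pc/[r]_{x_r}&
1\ar@/^1pc/[r]^{x_0}_{\vdots}\ar@/_1pc/[r]_{x_r}&0}$$
and the relations $x_ax_b=x_bx_a$. It is known that $\dim D^b(\mod B_r)=r$; see for instance \cite[Example 3.4]{ZH2}.

The minimal projective resolution of $S(i)$ is a truncated Koszul complex. Its $j$-th term is the direct sum of $\binom{r+1}{j}$ copies of $P(i-j)$ for $0\leqslant j\leqslant i$, and is zero for $j>i$. Hence $\pd S(i)=i$ and $\Ext^i_\Lambda(S(i),S(0))\neq0$. For $\V=\{S(i)\mid0\leqslant i\leqslant d\}$ we get
$$\extdeg\V=\min\{\pd\V,\id\V\}=d.$$
The algebra $\Gamma$ is spanned by the paths between the vertices $d+1,\dots,r$, so $\llv(\Lambda)=\LL(\Gamma)=r-d=n$. Thus both inequalities in Theorem \ref{main}(1) are equalities. Moreover,
$$r=\dim D^b(\mod\Lambda)\leqslant\dim D^b(\mod\Gamma)+d+1\leqslant(n-1)+d+1=r,$$
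so the upper bound in Theorem \ref{main}(2) is attained as well.
\end{example}

In the second example $d$ is infinite for every nonempty $\V$, while the bound $n+s$ gives the exact dimension.

\begin{example}
Fix $n\geqslant2$ and $s\geqslant1$, put $r=n+s$, and let $m>r$. Let $A=B_r\times H_m$, where $H_m$ is the path algebra of the linearly oriented quiver of type $\mathbb{A}_m$. Enlarge the quiver of $A$ by two vertices $u$ and $v$, a loop at each of them, and arrows $u\to i$ and $i\to v$ for every vertex $i$ of $A$. Impose the relations of $B_r$, and set to zero all paths of length two that contain a new arrow. The resulting algebra $\Lambda$ is connected, and $\LL(\Lambda)=m$.

The module $S(v)$ is a direct summand of $\rad P(i)$ for every vertex $i\neq u$, and $S(u)$ is a direct summand of $\rad P(u)$. So all simple $\Lambda$-modules have infinite projective dimension. Dually, they all have infinite injective dimension. Consequently Theorem \ref{known}(3)--(5) give finite bounds only for $\V=\varnothing$, and the best estimate that Theorem \ref{known} provides is
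$$\dim D^b(\mod\Lambda)\leqslant m-1.$$

Let $\V$ consist of the simple $B_r$-modules $S(0),\dots,S(s)$ and all simple $H_m$-modules. Let $f$ be the sum of the idempotents at the vertices of $A$, so that $f\Lambda f=A$. No path from another vertex ends at $u$, so the minimal projective resolution $P_\bullet$ of a module $S\in\V$ does not involve $P(u)$. Since $P(v)f=0$, the complex $P_\bullet f$ is a projective resolution of $S$ over $A$, and $\Hom_\Lambda(P_\bullet,T)\cong\Hom_A(P_\bullet f,T)$ for $T\in\V$. Hence $\Ext^j_\Lambda(S,T)\cong\Ext^j_A(S,T)$ for all $j$. As $H_m$ is hereditary, Example \ref{beil} gives $\extdeg\V=s$.

The algebra $\Gamma$ is spanned by the paths between the vertices $u,v,s+1,\dots,r$. The new arrows are annihilated by $\rad\Lambda$ on both sides, so $\LL(\Gamma)=\max\{2,r-s\}=n$. Theorem \ref{thmA} now gives $\dim D^b(\mod\Lambda)\leqslant r$. On the other hand, $B_r=f'\Lambda f'$ for an idempotent $f'$, so the first inequality of Theorem \ref{thmB} gives $\dim D^b(\mod\Lambda)\geqslant r$. Therefore
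$$\dim D^b(\mod\Lambda)=n+s$$
for every $m>r$.
\end{example}

\end{document}
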